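\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\mathrm d}
\newcommand{\pom}{P_M^{\mathbf o}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}
\newcommand{\halmos}{\hfill$\Box$\par\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A sharp Osipov-type bound for the empirical Palm mark distribution of $\beta$-mixing marked point processes\\ in windows of arbitrary shape}
\author{Claude}
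\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Heinrich, L\"uck and Schmidt proved a central limit theorem for the empirical Palm mark distribution of a stationary $\beta$-mixing marked point process observed in growing convex windows $W\subset\R^d$. We show that weaker moment and mixing assumptions already give an explicit error bound. If the limiting covariance matrix is invertible, the error of the normal approximation, uniformly over convex sets, is at most a constant times
\[
\int_0^1R^dQ^2\min\{1,R^dQ\,|W|^{-1/2}\}\,\dd u .
\]
Here $R$ is the inverse mixing rate and $Q$ is the upper quantile function of the number of points in a unit cube. Only $\int_0^1R^dQ^2\,\dd u<\infty$ is assumed, and the constant does not depend on the shape of $W$. If the spectral density is uniformly positive definite, the bound holds for all bounded Borel windows. For every admissible pair of polynomial tail and mixing exponents we give a cluster process that attains it.

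\medskip\noindent
{\it MSC 2020}: {\sc Primary 60F05, 60G55; Secondary 60G60, 62G20}
\end{abstract}

\section{Introduction}

The distribution $\pom$ of the typical mark of a stationary marked point process (MPP) is estimated by the relative frequencies of the marks seen in a window $W$. The main theorem of Heinrich, L\"uck and Schmidt \cite[Theorem 3.1]{HLS} says that the scaled deviations of finitely many such frequencies are asymptotically normal along every increasing sequence of convex windows whose inradii tend to infinity. It assumes $2+\delta$ moments and the decay of two $\beta$-mixing rates, and it gives no error bound. The purpose of this paper is to determine the size of the error.

For the qualitative statement, weaker conditions of quantile type are known from Doukhan, Massart and Rio \cite{DMR} for sequences and from Dedecker \cite{Ded} for lattice fields. The published rates for spatial data need more. For exponentially strongly mixing lattice fields, Takahata \cite{Tak} and Guyon and Richardson \cite{GR} reach the order $|W|^{-1/2}$ in the Kolmogorov distance up to powers of $\log|W|$, extending work of Tikhomirov \cite{Tik}. Liu and Austern \cite{LA} obtain $|W|^{-1/2}$ under polynomial strong mixing, but in Wasserstein distances, from which the same order in the Kolmogorov distance does not follow. For MPPs with dependent marks observed in cubes, Cong, Xia and Yukich \cite{CXY} prove the Wasserstein rate $|W|^{-1/2}(\log|W|)^{3d}$ under exponential mixing, and lose a power of $|W|$ under polynomial mixing. Bounds without logarithms are available under additional structure, such as local dependence \cite{CS}, Poisson input \cite{SY} or, for sequences, uniform mixing \cite{Rio96} and Bernoulli shifts \cite{Jir}. For strongly mixing sequences, quantile integrals of the kind used below appear in the Lindeberg estimates of Rio \cite{Rio95} and in the Wasserstein bounds of Dedecker and Rio \cite{DR}.

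For independent summands, Osipov's inequality \cite{Osi} bounds the error by a truncated third moment and needs nothing beyond the hypothesis of the central limit theorem (CLT). Our main result is its counterpart for stationary $\beta$-mixing MPPs. A single inequality covers the whole range, from the arbitrarily slow rates at the threshold of the CLT to the rate $|W|^{-1/2}$, endpoints included. It is uniform over convex windows, however elongated. Under a spectral condition it is uniform over all bounded Borel windows.

The main difficulty is that the rare events on which distant regions fail to decouple may be correlated with the event that the statistic lies near the boundary of the test set. We use stationarity to average over a tree of translates of $W$, and we prove that in mean square only a small proportion of the translated statistics lie near that boundary.

Section~\ref{sec2} fixes the notation. The results are stated in Section~\ref{sec3} and the upper bounds are proved in Section~\ref{sec4}. Section~\ref{sec5} contains examples, among them those which prove sharpness.

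\section{Stationary marked point processes}\label{sec2}

Let $X_M=\sum_{x\in X}\delta_{(x,M_x)}$ be a stationary simple MPP on $\R^d$ with a Polish mark space and intensity $\lambda\in(0,\infty)$. We write $X(B)$ for the number of points in $B$, $|B|$ for volume, $\varrho(W)$ for the inradius, and $K_r=[-r,r]^d$.

\subsection{Palm mark distribution and weighted sums}

The Palm mark distribution is $\pom(\cdot)=\lambda^{-1}\E X_M([0,1)^d\times\cdot)$. Fix Borel mark sets $C_1,\dots,C_\ell$ and put $g=(\ind_{C_i}-\pom(C_i))_{i\le\ell}$. A \emph{weight} is a bounded measurable function $w$ on $\R^d$ with bounded support whose values are matrices with $\ell$ columns. A scalar function stands for that function times the identity matrix. The vectors
\[
S(w)=\sum_{x\in X}w(x)g(M_x),\qquad S(B)=S(\ind_B)
\]
are centred. The statistic studied in \cite{HLS} is $\mathbf Y_W=S(W)/\sqrt{|W|}$, and we denote its covariance matrix by $\Sigma_W$.

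The letters $c,C$ denote positive constants that may depend on $X_M$, its mixing rate and the mark sets, but never on the window or the test set. The symbol $\asymp$ means equality up to such constants.

\subsection{$\beta$-mixing coefficient and coupling}

Let $\beta(B,B')$ be the total variation distance between the joint law of the restrictions of $X_M$ to $B$ and $B'$ and the product of their laws. We fix a non-increasing function $\beta:[1,\infty)\to[0,1]$ with
\[
\beta(K_r,K_{2r}^c)\le\beta(r).
\]
The rate $\beta^*_{X_M}$ of \cite{HLS}, truncated at $1$, is such a function. Their second rate $\beta^{**}_{X_M}$ is not used.

Berbee's lemma \cite{Ber} provides a copy of the restriction to $B$ that is independent of the restriction to $B'$ and differs from the original only on an event $\Omega'$ of probability $\beta(B,B')$. The copy is a function of the two restrictions and an independent uniform variable. Let $u$ and $v$ be functions of the first and second restriction with values in a Banach algebra, and let $\tilde u$ be computed from the copy. Then
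\begin{equation}\label{berbee}
\|\E uv-\E u\,\E v\|\le\E\,\ind_{\Omega'}(\|u\|+\|\tilde u\|)\|v\| .
\end{equation}

We often use the following \emph{peeling} argument. Suppose that $A_i\subset B_i$ and $B_i\cap A_j=\emptyset$ for $i<j$. Splitting off $A_1,A_2,\dots$ in turn shows that the joint law of the restrictions to the $A_i$ and to $(\bigcup B_i)^c$ is within $\sum\beta(A_i,B_i^c)$ of the product law. In particular, $\beta(\bigcup A_i,(\bigcup B_i)^c)\le2\sum\beta(A_i,B_i^c)$.

Divide a cube $B$ of side $l$ into $3^d$ equal cubes, call the central one a \emph{hole}, and repeat this in the other cubes, as for the Sierpi\'nski carpet. Let $B^{[p]}$ be the union of the holes of the first $p$ generations. Peeling the holes, smallest first, gives for $l\ge2\cdot3^p$
\begin{equation}\label{carpet}
\beta(B^{[p]},B^c)\le2\cdot3^{pd}\beta(3^{-p}l/2),\qquad |B\setminus B^{[p]}|=(1-3^{-d})^p|B| .
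\end{equation}

\subsection{Quantile condition and the covariance measure}

For $u\in(0,1)$ and $\tau>0$ put
\[
Q(u)=\inf\{t\ge0:\Prob(X([0,1)^d)>t)\le u\},\qquad R(u)=\inf\{r\ge1:\beta(r)\le u\},
\]
\[
\Lambda(\tau)=\int_0^1R^dQ^2\min\{1,\tau R^dQ\}\,\dd u .
\]

\noindent{\bf Condition (Q):} $\int_0^1R^dQ^2\,\dd u<\infty$.

\medskip\noindent
Since $Q$ is integer valued, this says that $\Lambda(1)<\infty$. It implies $\Lambda(\tau)\to0$ as $\tau\to0$. Define the matrix-valued measure
\[
\Gamma(B)=\E\sum_{x,x'\in X}\ind_{[0,1)^d}(x)\ind_B(x'-x)\,g(M_x)g(M_{x'})^\top .
\]
By stationarity,
\begin{equation}\label{cov}
\Cov(S(w),S(w'))=\iint w(y)\,\Gamma(\dd x)\,w'(y+x)^\top\dd y .
\end{equation}
Let $\gamma^{(2)}_{X,red}$ be the reduced second factorial moment measure of $X$ minus $\lambda$ times Lebesgue measure. Let $\nu$ be the sum of the total variation measures of $\gamma^{(2)}_{X,red}$ and of the entries of $\Gamma$. Put $\beta_j=\beta(2^{j-4})$ for $j\ge4$, $\beta_j=1$ for $0\le j<4$, and
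\[
\Lambda_j(\tau)=2^{jd}\int_0^{\beta_j}Q^2\min\{1,\tau2^{jd}Q\}\,\dd u .
\]
As $u<\beta_j$ implies $2^j\le16R(u)$, we have $\sum_j\Lambda_j(\tau)\le C\Lambda(\tau)$. Part (ii) of the next lemma is a quantile version of \cite[Lemma 3.1]{HLS}.

\begin{Lemma}\label{lem.mom}
Assume Condition {\rm(Q)}.

{\rm(i)} If $X',X'',X'''$ are arbitrarily coupled copies of $X$, $\Prob(\Omega')\le\beta_j$ and $0\le i\le j$, then
\[
\E\,\ind_{\Omega'}X'(K_1)X''(K_{2^i})\min\{1,\tau X'''(K_{2^j})\}\le C2^{(i-j)d}\Lambda_j(\tau).
\]

{\rm(ii)} $\nu(\R^d)<\infty$ and $\int\min\{1,\tau|x|^d\}\,\nu(\dd x)\le C\Lambda(\tau)$.
\end{Lemma}

In particular $\E|S(w)|^2\le C\|w\|_2^2$. Every convex body $W$ satisfies
\begin{equation}\label{convex}
|W\triangle(W+x)|\le2d\,|W|\,|x|/\varrho(W),
\end{equation}
see \cite[Section 2.1]{HLS}. Hence $\Sigma_W\to\Sigma:=\Gamma(\R^d)$ as $\varrho(W)\to\infty$, and $\Sigma$ is the limiting covariance matrix of \cite{HLS}. For non-convex windows we use the following assumption, which means that the spectral density $\widehat\Gamma$ is uniformly positive definite.

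\medskip\noindent{\bf Condition (V):} $\Var S(w)\ge c\|w\|_2^2$ for all weights $w$ with one row.

\section{Results}\label{sec3}

\subsection{Error bound in the central limit theorem}

Let
\[
\Delta(W)=\sup_A\bigl|\Prob(\mathbf Y_W\in A)-\mathcal N_\ell(0,\Sigma_W)(A)\bigr|,
\]
where $A$ runs over the convex Borel subsets of $\R^\ell$.

\begin{Th}\label{main}
Let $X_M$ satisfy Condition {\rm(Q)}. There are constants $C,\varrho_0$ such that
\begin{equation}\label{bound}
\Delta(W)\le C\int_0^1R^dQ^2\min\Bigl\{1,\frac{R^dQ}{\sqrt{|W|}}\Bigr\}\,\dd u
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\Sigma$ is invertible and $W$ is any convex body with $\varrho(W)\ge\varrho_0$;
\item[\rm(b)] Condition {\rm(V)} holds and $W$ is any bounded Borel set with $|W|>0$.
\end{itemize}
\end{Th}

Taking ellipsoids for $A$ gives the same bound for the Kolmogorov distance between $\mathbf Y_W^\top\Sigma_W^{-1}\mathbf Y_W$ and $\chi^2_\ell$.

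\begin{Cor}\label{cor}
Consider either case of Theorem~\ref{main}, and let $|W|\to\infty$.

{\rm(i)} Let $2\le p\le3$ and $\int_0^1R^{d(p-1)}Q^p\,\dd u<\infty$. Then $\Delta(W)=O(|W|^{1-p/2})$, with $o$ in place of $O$ if $p<3$. The hypothesis holds if, for some $\delta>0$,
\begin{equation}\label{holder}
\E X([0,1)^d)^{p+\delta}<\infty\quad\text{and}\quad\int_1^\infty r^{(p-1)d-1}\beta(r)^{\delta/(p+\delta)}\,\dd r<\infty .
\end{equation}

{\rm(ii)} Let $\beta(r)\le Cr^{-\gamma}$ and $\Prob(X([0,1)^d)>t)\le Ct^{-\alpha}$, where $\alpha,\gamma\in(0,\infty)$ and $p:=\frac{1+d/\gamma}{1/\alpha+d/\gamma}>2$. Then
\begin{equation}\label{rates}
\Delta(W)\le C\begin{cases}|W|^{1-p/2},&p<3,\\ |W|^{-1/2}\log|W|,&p=3,\\ |W|^{-1/2},&p>3.\end{cases}
\end{equation}
\end{Cor}

For $p=2$, (\ref{holder}) is Condition $\beta(\delta)$ of \cite{HLS} without its requirement on $\beta^{**}_{X_M}$.

\subsection{Sharpness}

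\begin{Th}\label{sharp}
For all $d,\alpha,\gamma$ as in Corollary~\ref{cor}{\rm(ii)} there is an MPP with marks in $\{0,1\}$ that satisfies its hypotheses and Condition {\rm(V)}, and for which $\Delta(W)$ is at least a positive constant times the right-hand side of $(\ref{rates})$ for all large cubes $W$.
\end{Th}

\noindent{\bf Remark:} In case (a), replacing $\Sigma_W$ by $\Sigma$ adds an edge term of order at most $\int\min\{1,|x|/\varrho(W)\}\,\nu(\dd x)$, by (\ref{cov}) and (\ref{convex}). We do not treat estimated covariance matrices. We also leave open whether $\alpha$-mixing suffices for (\ref{bound}), and whether invertibility of $\Sigma$ suffices in case (b).

\subsection{Smooth test functions and variance bounds}

Two lemmas enter the proof. Let $\mathcal E_\tau$ be the space of bounded functions whose Fourier transform is supported in $\{|t|\le\tau\}$, with the supremum norm. By Bernstein's inequality, $u\cdot\nabla$ is an operator on $\mathcal E_\tau$ of norm at most $\tau|u|$. Its exponential $e^{u\cdot\nabla}$ is the translation by $u$, which has norm one. All these operators commute.

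\begin{Lemma}\label{lem.smooth}
Assume Condition {\rm(Q)}. For every weight $w$, the operator $\xi=S(w)\cdot\nabla$ on $\mathcal E_\tau$ satisfies
\[
\bigl\|\E e^{\xi}-e^{\E\xi^2/2}\bigr\|\le C\tau^2\|w\|_2^2\,\Lambda(\tau\|w\|_\infty).
\]
\end{Lemma}

Here $e^{\E\xi^2/2}$ is convolution with the Gaussian law that has the covariance of $S(w)$. Applied to exponentials, the lemma gives the CLT of \cite{HLS} under Condition (Q) for singular $\Sigma$ too.

For translates $W_1,\dots,W_k$ of $W$ and $0<\theta\le1$ put
\begin{equation}\label{fi}
f_1=\ind_{W_1},\qquad f_i=\theta^{-1/2}(\ind_{W_i}-\ind_{W_1})\quad(2\le i\le k).
\end{equation}

\begin{Lemma}\label{lem.var}
Assume Condition {\rm(Q)}, let $\Sigma$ be invertible, and fix $k\ge1$ and $C'\ge1$. There are $c,\varrho_0,b_0,b_1>0$ such that every convex body $W$ with $\varrho(W)\ge\varrho_0$ has a direction $\mathbf e$ with the following property. Suppose that the $W_i$ are translates along $\mathbf e$, that $\theta\varrho(W)\notin[b_0,b_1]$, and that the Gram matrix of the $f_i$ in $L^2(\R^d)$ has its eigenvalues in $[|W|/C',C'|W|]$. Then the covariance matrix of $(S(f_i))_{i\le k}$ is at least $c|W|I$.
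\end{Lemma}

\section{Proofs}\label{sec4}

\subsection{Proof of Theorem~\ref{main}}

Put $n=|W|$. In both cases $\Sigma_W\ge cI$. We show that $\Delta(W)\le C\e$ whenever $\e\ge\Lambda(n^{-1/2})$ is a sufficiently small power of $2$ and
\[
h_0=\e\sqrt n
\]
is sufficiently large. This suffices. Indeed, $\Lambda(\tau)\ge c\min\{1,\tau\}$, so we may assume $n\ge1$, and taking for $\e$ a large multiple of $\Lambda(n^{-1/2})$ makes $h_0$ large. If this $\e$ is not small, (\ref{bound}) is trivial.

We have $\Lambda(a\tau)\le\max\{1,a\}\Lambda(\tau)$. Also $\Lambda(\tau)\ge c\beta(r)r^d\min\{1,\tau r^d\}$, because $R\ge r$ and $Q\ge1$ on $(0,c\beta(r))$. Therefore
\begin{equation}\label{basic}
\Lambda(1/h)\le\frac{h_0}{h}\quad(h\le\sqrt n),\qquad\sum_{i\ge0}\beta(3^ir)\le Ch_0r^{-3d/2}\quad(1\le r^d\le n).
\end{equation}
Fix $\kappa\in(0,1/(8d)]$ with $1-3^{-d}\le3^{-40d\kappa}$, and an even integer $q\ge4+12/\kappa$. The proof has seven steps.

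\step{Step 1. Decompositions of the test set and of space}
Fix a convex set $A$ with $\partial A\ne\emptyset$ and put $\omega_h=(1+\dist(\cdot,\partial A)/h)^{-2}$. Let $\varphi$ be a real even Schwartz function on $\R^\ell$ with $\hat\varphi=1$ for $|t|\le1/2$ and $\hat\varphi=0$ for $|t|\ge1$. Put $\varphi_h=h^{-\ell}\varphi(\cdot/h)$. Then
\begin{equation}\label{LP}
\ind_A=(\ind_A-\ind_A*\varphi_{h_0})+\sum_hF_h+\ind_A*\varphi_{\sqrt n},\qquad F_h=\ind_A*(\varphi_h-\varphi_{2h}),
\end{equation}
where $h=h_0,2h_0,\dots,\sqrt n/2$. The first term is bounded by $C\omega_{h_0}$, and $|\nabla^jF_h|\le C_jh^{-j}\omega_h$ for $j\ge0$.

The standard Gaussian measure of $\{\dist(\cdot,\partial A)\le t\}$ is at most $C_\ell t$, see \cite[Section 3]{BR}. The spectrum of $F_h$ lies in $\{1/(4h)\le|t|\le1/h\}$, so $F_h=(h^2\nabla^2)^jF_{h,j}$ with $|F_{h,j}|\le C_j$, where $\nabla^2$ is the Laplacian. For $G\sim\mathcal N_\ell(0,n\Sigma_W)$ these two facts give
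\begin{equation}\label{gauss}
\E\omega_{h_0}(G)\le C\e,\qquad\sup_x|\E F_h(x+G)|\le C_j(h/\sqrt n)^{2j}.
\end{equation}
By Lemma~\ref{lem.smooth}, the last term of (\ref{LP}) contributes at most $C\e$ to $\Delta(W)$.

We also need a decomposition of space of Whitney type. Let $0\le m\le2/\theta$ be a function with bounded support. We identify it with a measure and assume $n\le m(\R^d)\le Cn$. For $0<v<n$ put
\[
r(x)=\sup\{r:m(x+K_r)\le v\}.
\]
This function is $1$-Lipschitz for the maximum norm, and $m(x+K_{r(x)})=v$. Given a translate of the grid of triadic cubes and a constant $c_*\in(0,1]$, let $\mathcal W(v)$ be the finite family of maximal grid cubes $B$ that meet the support of $m$ and have side $l(B)\le c_*\inf_Br$. By maximality,
\begin{equation}\label{whitney}
\tfrac16c_*r(x)<l(B)\le c_*r(x)\quad(x\in B).
\end{equation}
It follows that $m(B)\le v$ and $l(B)^d\ge c\theta v$. A fixed dilate of each cube has mass at least $v$, so at most $Cn/v$ cubes have any given side. The family $\mathcal W(v)$ refines $\mathcal W(v')$ for $v<v'$. A \emph{random grid} means the grid translated by a vector uniform in $[0,3^P)^d$, with $3^P$ larger than all sides that can occur.

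\step{Step 2. Low frequencies}
Let $\tau=1/h$ and $1\le T:=\tau\sqrt n\le\e^{-\kappa}$. We claim that
\begin{equation}\label{low}
|\E F_h(S(W))-\E F_h(G)|\le C(\e/T+\e^2).
\end{equation}
On $\mathcal E_\tau$ write $\xi(B)=S(B)\cdot\nabla$, $\mathsf P(B)=\E e^{\xi(B)}$ and $\mathsf V(B)=\E\xi(B)^2$. We factorize $\mathsf P(W)$ into local ratios, in the spirit of Heinrich's method \cite{Hei} for $m$-dependent sequences.

Take $m=\ind_W$, $\theta=1$, $v=\e^{3\kappa}n\ge n^{3/4}$ and $c_*=2^{-q-1}$, and list $\mathcal W(v)$ as $B_1,B_2,\dots$. Let $B_j^+$ be the concentric dilate of $B_j$ by the factor $2^q$. On $B_j^+$ we have $r\asymp l(B_j)$, so these cubes have bounded overlap. Hence $\delta_j^2=\tau^2|W\cap B_j^+|$ satisfies
\[
\delta_j^2\le\tau^2v\le\e^\kappa,\qquad\sum_j\delta_j^2\le CT^2 .
\]
Put $W^j=W\setminus(B_1\cup\dots\cup B_j)$. Split $\xi(W^{j-1})=\xi_0+\xi_1+\dots+\xi_q+\xi_*$ according to $B_j$, the $q$ dyadic shells around it, and the complement of $B_j^+$. Let primes refer to an independent copy of $X_M$ and put $\zeta_i=e^{\xi_i+\xi_i'}-1$. Then
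\[
\mathsf P(W^{j-1})\mathsf P(W^j\cap B_j^+)-\mathsf P(W^j)\mathsf P(W^{j-1}\cap B_j^+)=\E\,(e^{\xi_0}-e^{\xi_0'})\prod_{i=1}^q(1+\zeta_i)\,e^{\xi_*}.
\]
Expand the product. A term that omits $\zeta_i$ factorizes across the $i$th shell up to an error $C\beta(l(B_j)/2)$. Its inner factor has mean zero, since it changes sign when the two copies are exchanged. The one remaining term has norm at most $C(\delta_j^{q/2}+\beta(l(B_j)/2))$, by peeling the odd shells and using $\E\|\zeta_i\|\le C\delta_j$. The operator $\mathsf P(W^j\cap B_j^+)$ is close to the identity, so
\begin{equation}\label{ratio}
\mathsf P(W^{j-1})=\Theta_j\mathsf P(W^j)+O\bigl(\delta_j^{q/2}+\beta(l(B_j)/2)\bigr),\qquad\Theta_j=\frac{\mathsf P(W^{j-1}\cap B_j^+)}{\mathsf P(W^j\cap B_j^+)} .
\end{equation}
By (\ref{basic}) and $\e\ge n^{-1/2}$, these errors add up to at most $CT^2\e^3+C(n/v)h_0v^{-3/2}\le C\e^2$.

Apply Lemma~\ref{lem.smooth} to the numerator and the denominator of $\Theta_j$. Since $\tau\,l(B_j)^d\ge1$, Lemma~\ref{lem.mom}(ii) gives $\|\E\xi_0\xi_*\|\le C\delta_j^2\Lambda(\tau)$. Thus
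\[
\Theta_j=\exp\bigl\{\tfrac12\mathsf V(W^{j-1})-\tfrac12\mathsf V(W^j)+O(\delta_j^2\Lambda(\tau))\bigr\},
\]
and consequently
\[
\Theta_1\cdots\Theta_j=\exp\bigl\{\tfrac12\mathsf V(W\setminus W^j)+\E\,\xi(W\setminus W^j)\xi(W^j)+O(T^3\e)\bigr\}.
\]
Every $B_j$ is a union of grid cubes of a fixed side $l_0\asymp v^{1/d}$. A random grid of this side separates $y$ from $y+x$ with probability at most $d|x|/l_0$. By (\ref{cov}) we can therefore choose the grid so that, for all $j$, the middle term in the exponent has norm at most
\[
CT^2\int\min\{1,|x|/l_0\}\,\nu(\dd x)\le CT^2(\e+n^{1/(2d)}/l_0)\le CT^2\e^{1/(2d)}\le C .
\]
All partial products are then bounded. Iterating (\ref{ratio}) gives
\[
\mathsf P(W)=(I+O(T^3\e))\,e^{\mathsf V(W)/2}+O(\e^2).
\]
Applying this to $F_h$ and using (\ref{gauss}) with $j=2$ proves (\ref{low}).

\step{Step 3. A tree of translated windows}
Put $k=100\ell$ and fix an integer $N$ with $N^{1/100}\ge2k\,2^{2^k}$. Put $\theta_j=(8N)^{-j}$, so that $N^{-0.99j}\le\theta_j^{0.98}$. Let $j_*$ be the least integer with $N^{-0.99j_*}\le\e$. Let $\mathbf e$ be the direction from Lemma~\ref{lem.var} in case (a), and any direction in case (b). By continuity there are multiples $z_{j,i}$ of $\mathbf e$ with $z_{j,0}=0$ and
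\[
|W\triangle(W+z_{j,i})|=i\theta_jn/N\qquad(0\le i<N).
\]
A \emph{leaf} is a word $s=(i_0,\dots,i_{j_*-1})$ with these digits, and $W_s=W+\sum_jz_{j,i_j}$. A \emph{node} $J$ of level $j$ is the set of leaves with given first $j$ digits. Its window $W_J$ is that of the leaf whose remaining digits vanish.

Fix a node $J$ of level $j$ and write $\theta=\theta_j$. By the triangle inequality, $|W_s\triangle W_{s'}|\le3\theta n$ for $s,s'\in J$, and
\begin{equation}\label{sep}
|W_s\triangle W_{s'}|\ge\theta n/(2N)\quad\text{if $s,s'$ lie in different children of $J$.}
\end{equation}
For $\s=(s_1,\dots,s_k)\in J^k$, let $w_\s$ be the weight with $S(w_\s)=(S(f_i))_{i\le k}$, where the $f_i$ are given by (\ref{fi}) for the windows $W_{s_i}$.

For a descendant $J'$ lying $i(J')\ge1$ levels below $J$, let $O_{J'}$ be the symmetric difference of $W_{J'}$ and the window of its parent. Then $\sum_{i(J')=i}|O_{J'}|\le C8^{-i}\theta n$. Put
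\[
O_i=\bigcup_{i(J')>i}O_{J'},\qquad m_J=\ind_{W_J}+\theta^{-1}\ind_{O_0},\qquad m_J'=\ind_{W_J}+\theta^{-1}\sum_{J'}2^{i(J')}\ind_{O_{J'}} .
\]
Then $m_J\le m_J'$ and
\begin{equation}\label{env}
\begin{gathered}
|w_\s|^2\le Cm_J,\qquad m_J'(\R^d)\le Cn,\qquad m_J(O_i)\le C8^{-i}n,\\
\E\max_\s|S(w_\s\ind_B)|^2\le Cm_J'(B)\quad\text{for all Borel sets }B.
\end{gathered}
\end{equation}
For the last bound, telescope $\ind_{W_s}-\ind_{W_J}$ along the tree and use the Cauchy--Schwarz inequality with the weights $2^{i(J')}$.

Call $\s$ \emph{generic} if each $\ind_{W_{s_i}}$ has squared $L^2$-distance at least $\theta n/(16N)$ from the span of its predecessors. The $f_i$ then have squared norms at most $3n$ and Gram determinant at least $cn^k$, so their Gram matrix is $\asymp nI$. Condition (V) or Lemma~\ref{lem.var} gives $\Cov S(w_\s)\ge cnI$, except in case (a) at a bounded number of \emph{exceptional} levels. Hence there are $c_0,c_1>0$ such that, at all other levels and for all generic $\s$,
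\begin{equation}\label{nondeg}
\Cov S(w_\s\ind_{H^c})\ge c_0nI\quad\text{whenever }m_J(H)\le c_1n .
\end{equation}

\step{Step 4. Small, almost independent samples of the windows}
Let $J$ and $H$ be as in (\ref{nondeg}). In this step and the next, $\s$ runs over the generic tuples and $w_\s$ stands for $w_\s\ind_{H^c}$; the bounds (\ref{env}) remain true. The present step applies equally to the root with $\theta=1$ and the weights $\ind_{W_s}$.

Let $\bar m$ be any finite measure. We construct sets $D^\circ\subset D\subset D^+$, indexed by $a=1,\dots,q$ and by the powers $v$ of $2$ in an interval $[C/\theta,cn]$. The sets $D^+$ will be pairwise disjoint, and for each index $(v,a)$,
\begin{align}
&\beta(D^\circ,D^c)+\beta(D,(D^+)^c)\le Ch_0(\theta v)^{-5/4},\label{D1}\\
&m_J(D^+)\le Cv,\qquad\bar m(D^+)\le C(v/n)\,\bar m(\R^d),\label{D2}\\
&\E\max_\s|S(w_\s\ind_{D\setminus D^\circ})|^2\le Cv(\theta v)^{-\kappa},\label{D3}\\
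&\Cov S(w_\s\ind_{D^\circ})\ge cvI\quad\text{for all }\s.\label{D4}
\end{align}

Use $\mathcal W(v/M)$ with $m=m_J$, $c_*=1$ and a large constant $M$. Let $p$ be maximal with $3^{2pd}\le(\theta v)^{1/10}$. For a cube $B$ of this family, let $B^\circ$ be the union of the sets $B_1^{[p]}$ over the holes $B_1$ of $B^{[p]}$.

In a random grid the triadic digits of a fixed point are independent and uniform. By (\ref{whitney}), the side of the cube containing the point is one of at most two deterministic values. So a point in the support of $m_J$ lies outside $\bigcup B^\circ$ with probability at most $4(1-3^{-d})^p\le C(\theta v)^{-2\kappa}$. Multiply by $(\theta v)^\kappa$, integrate against $m_J'$ and sum over $v$. This shows that we can fix one grid such that
\begin{equation}\label{uncov}
m_J'\Bigl(\R^d\setminus\bigcup B^\circ\Bigr)\le Cn(\theta v)^{-\kappa}\quad\text{for all }v .
\end{equation}
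By (\ref{carpet}), peeling, the count of cubes in Step 1 and (\ref{basic}),
\[
\sum_B\bigl(\beta(B^\circ,(B^{[p]})^c)+\beta(B^{[p]},B^c)\bigr)\le C\frac nv(\theta v)^{1/10}h_0(\theta v)^{-27/20}=C\frac nvh_0(\theta v)^{-5/4}.
\]

Treat the indices $(v,a)$ one at a time, in order of decreasing $v$. Call a cube \emph{available} if it is not contained in an earlier $D^+$. Select each available cube independently with probability $v/n$. Let $D^+$, $D$ and $D^\circ$ be the unions of the sets $B$, $B^{[p]}$ and $B^\circ$ over the selected cubes. Fix a large integer $i$. By Markov's inequality, peeling and (\ref{env}), the bounds (\ref{D1})--(\ref{D3}) and
\begin{equation}\label{D5}
m_J(O_i\cap D^+)\le C8^{-i}v
\end{equation}
hold together with probability at least $1/2$. The constants in (\ref{D2}) and (\ref{D5}) do not depend on $i$ or $M$.

It remains to secure (\ref{D4}). Different sets $B^\circ$ are at distance at least $c(\theta v)^{9/(10d)}$. So for any union $B'$ of them, (\ref{cov}) shows that $\Cov S(w_\s\ind_{B'})$ differs from the sum of the individual covariance matrices by $o(1)\,m_J(B')$ as $\theta v\to\infty$. By (\ref{uncov}) and the earlier instances of (\ref{D2}), the available sets $B^\circ$ miss an arbitrarily small fraction of $m_J$ if the ends of the interval $[C/\theta,cn]$ are chosen suitably. Therefore
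\[
\sum_{B\text{ selected}}\Cov S(w_\s\ind_{B^\circ})
\]
has mean at least $\frac34c_0vI$. Its entries have variance at most $C(v/n)\sum_Bm_J(B)^2\le Cv^2/M$.

Group the tuples $\s$ according to the ancestors of their entries $i$ levels below $J$, and pick one tuple in each of the at most $N^{ik}$ groups. Within a group the weights agree outside $O_i$. By (\ref{D5}), if $i$ is large, the bound $\Cov S(w_\s\ind_{D^\circ})\ge\frac12c_0vI$ for the picked tuples implies (\ref{D4}) for all tuples. If $M$ is then taken large, Chebyshev's inequality gives that bound for all picked tuples with probability above $1/2$. So a suitable selection exists, and we fix it.

\step{Step 5. Joint small-ball probabilities}
Let $y_s\in\R^\ell$ be arbitrary points. Let $\chi_s(\sigma)$ be the indicator of the event
\[
\dist(S(W_s\setminus H)+y_s,\partial A)\le\sigma .
\]
For $\sigma\ge h_0$ we find one event $\Omega_J$ such that, for all generic $\s\in J^k$,
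\begin{equation}\label{ball}
\Prob(\Omega_J^c)\le Ch_0\sigma^{-5/2},\qquad\E\,\ind_{\Omega_J}\prod_{i=1}^k\chi_{s_i}(\sigma)\le C\theta^{-\ell/2}\Bigl(\frac{\sigma}{\sqrt{\theta n}}\Bigr)^k .
\end{equation}
Let $v_1<\dots<v_b$ be the powers of $2$ in $[\sigma^2/\theta,cn]$. If there are none, (\ref{ball}) is trivial.

Fix $a$ and write $D_j$ for the set with index $(v_j,a)$. By Berbee's lemma, couple the restriction to $D_j^\circ$ with a copy that is independent of the restriction to $(D_1\cup\dots\cup D_j)^c$. Use a new auxiliary variable for each $j$. Put $\eta_j=(\theta v_j)^{-\kappa/3}$. Let $\Omega^a$ be the event that all these copies equal their originals and that
\begin{equation}\label{small}
\max_\s|S(w_\s\ind_{D_j\setminus D_j^\circ})|\le\eta_j\sqrt{v_j}\quad\text{for all }j .
\end{equation}
By (\ref{D3}), condition (\ref{small}) fails with probability at most $C\sigma^{-2\kappa/3}$. By (\ref{D1}) and peeling, the failures for different $a$ are independent up to an error $Ch_0\sigma^{-5/2}$. The same quantity bounds the probability that some coupling fails. Since $2\kappa q/3\ge5/2$, the event $\Omega_J=\bigcup_a\Omega^a$ satisfies the first bound in (\ref{ball}).

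We prove the second bound on each $\Omega^a$. Fix $\s$. Let $U_j$ be $S(w_\s\ind_{D_j^\circ})$ computed from the copy, and let $V_j=S(w_\s\ind_{D_j\setminus D_j^\circ})$. Let $Z_{b+1}$ be the part of $S(w_\s)$ from outside $\bigcup D_j$, and put $Z_j=U_j+V_j+Z_{j+1}$. Let $E_j$ be the event that $|V_i|\le\eta_i\sqrt{v_i}$ for all $i\ge j$. By construction, $U_j$ is independent of $(Z_{j+1},\ind_{E_{j+1}})$. On $\Omega^a$, the event $E_1$ occurs and $Z_1=S(w_\s)$.

Let $\phi_j$ be the centred Gaussian density with covariance $v_1I+\sum_{i<j}\Cov U_i$. By (\ref{D2}) and (\ref{D4}), this matrix is $\asymp v_jI$, where $v_{b+1}=2v_b$. Put $p_j(x)=\E\,\ind_{E_j}\phi_j(x-Z_j)$ and $\epsilon_j=h_0/\sqrt{\theta v_j}\le1$. We claim that there are positive measures $\pi_j$ with
\begin{equation}\label{dom}
p_j\le\pi_j*p_{j+1},\qquad\pi_j(\R^{k\ell})\le1+C\eta_j+C\epsilon_j^{2/(k\ell+2)} .
\end{equation}

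Choose coordinates in which $\phi=\phi_j$ is standard. For $|u|\le\eta\le1$,
\begin{equation}\label{dom1}
\phi(x-u)\le\phi(x)(1+\eta e^{|x|})\le\bigl((\delta_0+C\eta\phi)*\phi\bigr)(x).
\end{equation}
Let $\mu$ be the law of $U_j$. By Lemma~\ref{lem.smooth} and (\ref{basic}), its characteristic function is within $C\epsilon_j(1+|t|)^3$ of the corresponding Gaussian one. Fourier inversion gives $|\mu*\phi-\phi_{j+1}|\le C\epsilon_j$. We use this for $|x|\le2\rho$, where $\rho=\epsilon_j^{-1/(k\ell+2)}$. For $|x|>2\rho$ and $|y|\le\rho$ we use instead $\phi(x-y)\le Ce^{-\rho^2/4}(\phi*\phi)(x-y)$. Together these give
\begin{equation}\label{dom2}
\mu*\phi\le\phi_{j+1}+\pi*\phi,\qquad\pi=C\epsilon_j\ind_{\{|x|\le2\rho\}}\dd x+\mu|_{\{|y|>\rho\}}+Ce^{-\rho^2/4}\mu*\phi .
\end{equation}
The mass of $\pi$ is at most $C\rho^{-2}$, and $\phi\le C\phi_{j+1}$. Now remove $V_j$ by (\ref{dom1}), integrate out $U_j$, and apply (\ref{dom2}). This proves (\ref{dom}).

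The numbers $\eta_j$ and $\epsilon_j$ decrease geometrically, and $v_b\asymp n$. So $p_1$ is dominated by a mixture, of total mass at most $C$, of translates of the $\mathcal N(0,cnI)$ density.

The product in (\ref{ball}) is the indicator of $S(w_\s)\in\mathcal T_\sigma$. Here $\mathcal T_\sigma$ consists of those $(x_1,\dots,x_k)$ for which $x_1+y_{s_1}$ and $x_1+\sqrt\theta x_i+y_{s_i}$, $i\ge2$, all lie within $\sigma$ of $\partial A$. The set where $|x_1|\le\sigma$ and $\sqrt\theta|x_i|\le\sigma$ for $i\ge2$ has $\phi_1$-measure at least $c\theta^{\ell/2}$. Therefore
\[
\Prob(E_1,\ Z_1\in\mathcal T_\sigma)\le C\theta^{-\ell/2}\int_{\mathcal T_{3\sigma}}p_1\le C\theta^{-\ell/2}\frac\sigma{\sqrt n}\Bigl(\frac\sigma{\sqrt{\theta n}}\Bigr)^{k-1}.
\]
The last inequality follows by conditioning on $x_1$ and using the Gaussian bound quoted in Step 1. This proves (\ref{ball}).

\step{Step 6. The proportion of translates near $\partial A$}
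For a Borel set $H$, let $\mathcal S_H$ be the set of leaves $s$ such that $m_J(H)\le c_1n$ for every node $J\ni s$. We claim that, for all $H'\subset H$, all points $y_s$ and all $h\ge h_0$,
\begin{equation}\label{occ}
\Bigl\|N^{-j_*}\sum_{s\in\mathcal S_H}\omega_h\bigl(S(W_s\setminus H')+y_s\bigr)\Bigr\|_{L^2(\Prob)}\le C\e\,(h/h_0)^{10/9}.
\end{equation}
Since $\mathcal S_H\subset\mathcal S_{H'}$, we may assume $H'=H$. Give the leaf $s$ the random mass $\mu(s)=N^{-j_*}\ind_{\mathcal S_H}(s)\chi_s(h)$, and let $L$ be the total mass. As $\omega_h\le C\sum_{i\ge0}4^{-i}\ind\{\dist(\cdot,\partial A)\le2^ih\}$, it suffices to prove the same bound for $\|L\|_2$.

Suppose $L>0$. Starting at the root, move repeatedly to a heaviest child. Stop at the first node $J$ of a non-exceptional level $j<j_*$ all of whose children have mass at most $N^{-1/100}\mu(J)$. The number of exceptional levels is bounded, so a node reached at level $j$ has mass at least $cLN^{-j/100}$. If we never stop, then $L\le CN^{-0.99j_*}\le C\e$.

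Suppose that we stop at $J$, and draw $s_1,\dots,s_k$ independently from $\mu(\cdot\mid J)$. If $s_i$ violates the condition for genericity, round the approximating linear combination to $\{0,1\}$. This yields a set $B$ in the algebra generated by $W_{s_1},\dots,W_{s_{i-1}}$ with $|W_{s_i}\triangle B|<\theta_jn/(4N)$. There are at most $2^{2^k}$ such sets. By (\ref{sep}), the leaves that are this close to a given $B$ lie in a single child. So $\s$ is generic with probability at least $1-k2^{2^k}N^{-1/100}\ge1/2$, that is,
\begin{equation}\label{many}
\sum_{\s\in J^k\text{ generic}}\ \prod_{i=1}^k\mu(s_i)\ge\tfrac12\bigl(cLN^{-j/100}\bigr)^k .
\end{equation}
Moreover $J$ meets $\mathcal S_H$, so Step 5 applies to it.

Let $u\ge C(h/h_0)^{10/9}$. At every non-exceptional node of level $j$ that meets $\mathcal S_H$, use (\ref{ball}) with $\sigma=h_0u^{0.9}\theta_j^{-0.45}\ge h$. There are at most $1/\theta_j$ such nodes. By (\ref{many}) and Markov's inequality,
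\begin{align*}
\Prob(L>\e u)&\le C\sum_j\theta_j^{-1}\Bigl(u^{-9/4}\theta_j^{9/8}+\theta_j^{-\ell/2}\bigl(u^{-0.1}N^{-0.99j}\theta_j^{-0.95}\bigr)^k\Bigr)\\
&\le C\sum_j\bigl(u^{-9/4}\theta_j^{1/8}+u^{-10\ell}\theta_j^{5\ell/2-1}\bigr)\le Cu^{-9/4}.
\end{align*}
Integrating against $u\,\dd u$ proves (\ref{occ}).

\step{Step 7. High frequencies and conclusion}
Let $h_0\le h\le\e^\kappa\sqrt n$ and $z=h/h_0$. We show that
\begin{equation}\label{high}
|\E F_h(S(W))|\le C\e z^{-5/36}.
\end{equation}
Let $v$ be the power of $2$ in $[h^2z^\kappa,2h^2z^\kappa)$, so that $v\le2\e^\kappa n$. Apply Step 4 to the root, the weights $\ind_{W_s}$ and $\bar m=N^{-j_*}\sum_s\sum_{J\ni s}m_J$. Write $D_a$ for the set with index $(v,a)$, and put $H=\bigcup_aD_a$. By (\ref{D2}),
\[
\bar m(H)\le C\e^\kappa\log(1/\e)\,n\le c_1n/2 .
\]
So $\mathcal S_H$ contains at least half of the leaves. By stationarity, $\E F_h(S(W))$ equals the expected average of $F_h(S(W_s))$ over $s\in\mathcal S_H$.

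Put $V_{a,s}=S(W_s\cap D_a\setminus D_a^\circ)$ and $\mathsf D_uF=F(\cdot+u)-F$. Then
\[
F_h(S(W_s))=\sum_{I\subset\{1,\dots,q\}}\Bigl(\prod_{a\in I}\mathsf D_{V_{a,s}}F_h\Bigr)\Bigl(S(W_s)-\sum_{a=1}^qV_{a,s}\Bigr).
\]
Let $\Phi_I$ be the average over $\mathcal S_H$ of the term with index $I$. For $a\notin I$ it involves the points in $D_a$ only through those in $D_a^\circ$. Let $\tilde\Phi_I$ arise by replacing the restrictions to these $D_a^\circ$ by copies that are independent of each other and of $X_M$.

Expand the differences and condition on the copies. Then (\ref{occ}) shows that both $\Phi_I$ and $\tilde\Phi_I$ have $L^2$-norm at most $C\e z^{10/9}$. By (\ref{D1}) and peeling, their laws are within $Cz^{-5/2}$ in total variation. The Cauchy--Schwarz inequality gives
\begin{equation}\label{replace}
|\E\Phi_I-\E\tilde\Phi_I|\le C\e z^{10/9-5/4}.
\end{equation}

Let $\psi$ be an even Schwartz function with $\hat\psi=1$ on $\{1/4\le|t|\le1\}$ and $\hat\psi=0$ outside $\{1/8\le|t|\le2\}$. Then $F_h=F_h*\psi_h$. Let $\mu_{a,s}$ be the law of $S(W_s\cap D_a^\circ)$. Compare it with its Gaussian counterpart by Lemma~\ref{lem.smooth}, and use (\ref{D4}) and $\int\psi=0$ for the Gaussian. This gives
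\[
\|\mu_{a,s}*\psi_h\|_1\le C(v/h^2)\Lambda(1/h)+Ch/\sqrt v\le Cz^{-\kappa/2}.
\]
So integrating out the copies in $\tilde\Phi_I$ amounts, for each $s$, to integrating a shift $y_s$ against a deterministic signed measure of total variation at most $Cz^{-\kappa(q-|I|)/2}$.

Put $\zeta_a=\min\{1,\max_s|V_{a,s}|/h\}$. The derivative bounds of Step 1 give
\[
\Bigl|\prod_{a\in I}\mathsf D_{V_{a,s}}F_h(x)\Bigr|\le C\prod_{a\in I}\zeta_a\sum_{I'\subset I}\omega_h\Bigl(x+\sum_{a\in I'}V_{a,s}\Bigr).
\]
By (\ref{D3}) and $v\ge z^2$ we have $\E\zeta_a^2\le Cz^{-\kappa}$. Peeling with (\ref{D1}) then yields $\|\prod_{a\in I}\zeta_a\|_2\le C(z^{-\kappa|I|/2}+z^{-5/4})$. Since (\ref{occ}) is uniform in the shifts $y_s$, the Cauchy--Schwarz inequality gives
\[
|\E\tilde\Phi_I|\le C\e z^{10/9}(z^{-\kappa q/2}+z^{-5/4}).
\]
Together with (\ref{replace}), this proves (\ref{high}).

Finally, (\ref{occ}) with $H=\emptyset$ and stationarity give $\E\omega_{h_0}(S(W))\le C\e$. Insert this bound, (\ref{gauss}), (\ref{low}) and (\ref{high}) into (\ref{LP}). There are $O(\log(1/\e))$ dyadic values of $h$, and summing over them gives $\Delta(W)\le C\e$.\halmos

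\subsection{Proof of Corollary~\ref{cor}}

Part (i) follows from $\min\{1,x\}\le x^{p-2}$ and, for $p<3$, dominated convergence. By Fubini's theorem,
\[
\int_0^1R^{d(p-1)}Q^p\,\dd u=\int_0^1Q^p\,\dd u+d(p-1)\int_1^\infty r^{d(p-1)-1}\int_0^{\beta(r)}Q^p\,\dd u\,\dd r .
\]
H\"older's inequality shows that this is finite under (\ref{holder}). In (ii) we have $R\le Cu^{-1/\gamma}$ and $Q\le Cu^{-1/\alpha}$. Split the integral in (\ref{bound}) at the point where $u^{-d/\gamma-1/\alpha}=\sqrt{|W|}$.\halmos

\subsection{Proof of Lemma~\ref{lem.mom}}

(i) Let $\Psi(x)=x^2\min\{1,\tau2^{jd}x\}$. The product of the three factors is at most $C2^{id}$ times the sum of the values of $\Psi$ at the three average counts per unit cube. The function $\Psi$ is within a factor $3$ of the convex function $\int_0^x\Psi(y)y^{-1}\dd y$. Now use Jensen's inequality and the bound $\E\,\ind_{\Omega'}\Psi(Y)\le\int_0^{\beta_j}\Psi(Q)\,\dd u$, valid for any copy $Y$ of $X([0,1)^d)$.

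(ii) The measure $\nu$ is locally finite because the counts have second moments. Let $j\ge3$, and let $|f|\le1$ be supported in $K_{2^j}\setminus K_{2^{j-1}}$. Integrate $f$ against an entry of $\Gamma$ or against $\lambda\gamma^{(2)}_{X,red}$. The result is the mean of a double sum over points in $[0,1)^d$ and in $K_{2^{j+1}}\setminus K_{2^{j-2}}$, minus the mean of the same sum for independent configurations. Berbee's lemma and (i) with $\tau=1$ and $X'''=X''$ give
\[
\nu(K_{2^j}\setminus K_{2^{j-1}})\le C\Lambda_{j+1}(1).
\]
Both claims follow, since $\min\{1,\tau2^{jd}\}\Lambda_j(1)\le\Lambda_j(\tau)$.\halmos

\subsection{Proof of Lemma~\ref{lem.smooth}}

We use the Stein--Tikhomirov differential equation \cite{Tik}, which Bolthausen \cite{Bol} applied to random fields. For $y\in\R^d$ and $i\ge0$ put
\[
\xi_i=S(w\ind_{y+K_{2^i}})\cdot\nabla,\qquad\eta_i=\xi_i-\xi_{i-1},\qquad e_i=e^{\xi-\xi_i},\qquad u_i=\xi_0(e^{\eta_i}-1),
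\]
with $\xi_{-1}=0$ and $e_{-1}=e^\xi$. Then $\xi=2^{-d}\int\xi_0\,\dd y$ and $\E\xi_0e^\xi=\sum_{i\ge0}\E u_ie_i$. Moreover,
\begin{align*}
\E u_ie_i-\E\xi_0\eta_i\,\E e^\xi={}&\E u_i(e_i-e_{i+1})+\E(u_i-\xi_0\eta_i)\,\E e_{i+1}+\E\xi_0\eta_i\,\E(e_{i+1}-e_{-1})\\
&+\sum_{j\ge i+2}\Cov(u_i,e_{j-1}-e_j).
\end{align*}
In the first three terms apply (\ref{berbee}) to the centred variable $\xi_0$ and the factor accompanying it. For $i\ge1$ that factor depends only on the outside of $y+K_{2^{i-1}}$. In the last sum apply (\ref{berbee}) to $y+K_{2^{j-2}}$ and the outside of $y+K_{2^{j-1}}$. For indices too small to leave a gap, take $\Omega'=\Omega$. We use the bounds $\|e^\eta-1\|\le\min\{2,\|\eta\|\}$ and $\|e^\eta-1-\eta\|\le2\|\eta\|\min\{1,\|\eta\|\}$.

By stationarity we may shift the weight instead of the cubes, so the couplings do not depend on $y$. Every bound then contains a double sum of terms $|w(y+x)||w(y+x')|$, with $x\in K_1$ and $x'\in K_{2^i}$ running through copies of $X$. Each such term has $y$-integral at most $\|w\|_2^2$. After integration over $y$, each term of the decomposition is thus bounded by at most two expressions of the form
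\[
C\tau^2\|w\|_2^2\;\E\,\ind_{\Omega'}X'(K_1)X''(K_{2^i})\min\{1,\tau\|w\|_\infty X'''(K_{2^j})\},\qquad\Prob(\Omega')\le\beta_j .
\]
Here $j=i+1$ in the first three terms, and $X'''$ is an independent copy in the third. Summing over $i<j$ with Lemma~\ref{lem.mom}(i) gives
\[
\|\E\xi e^\xi-\E\xi^2\,\E e^\xi\|\le C\tau^2\|w\|_2^2\Lambda(\tau\|w\|_\infty).
\]
Applied to $tw$ for $0<t\le1$, this bounds the derivative of $e^{(1-t^2)\E\xi^2/2}\,\E e^{t\xi}$ by the same quantity. Integration over $t$ completes the proof.\halmos

\subsection{Proof of Lemma~\ref{lem.var}}

Put $n=|W|$ and $\varrho=\varrho(W)$. As in \cite{HLS}, John's theorem provides orthonormal coordinates and a box $P=\prod[-a_i,a_i]$ with $P\subset W\subset d^{3/2}P$. Order the axes so that $a_1=\min a_i$, which is $\asymp\varrho$. Write $P=[-a_1,a_1]\times P'$ and let $\mathbf e$ be the first axis. The cubes $K_r$ keep their original orientation.

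If $w=\sum t_i^\top f_i$ with $\sum|t_i|^2=1$, then (\ref{cov}) and (\ref{convex}) give
\[
\Var S(w)\ge\int w\Sigma w^\top\dd y-Cn\int\min\bigl\{1,\sqrt{|x|/(\theta\varrho)}\bigr\}\,\nu(\dd x).
\]
This settles the case $\theta\varrho>b_1$ for large $b_1$.

Now let $\theta\varrho$ be small. Since $|W\triangle(W+u\mathbf e)|\asymp n\min\{1,|u|/\varrho\}$, we may assume that $W_i=W+bu_i\mathbf e$, where $b\asymp\theta\varrho$ and the $u_i\in[0,1]$ are at least $c$ apart. We have $\Cov S(f_1)\ge cnI$, and $|\Cov(S(f_1),S(f_i))|\le C\|f_i\|_1\le C\sqrt\theta\,n$ for $i\ge2$. So it suffices to prove $\Var S(w)\ge c|U|$ for small $b$, where
\[
w=\sum_{i\ge2}t_i^\top(\ind_{W_i}-\ind_{W_1}),\qquad\sum_{i\ge2}|t_i|=1,\qquad U=\bigcup_i(W_i\triangle W_1).
\]
Here $|w|\le\ind_U$ and $|U|\asymp\theta n\asymp b|P'|$. Every line parallel to $\mathbf e$ meets $U$ in length at most $2b$. Put
\[
n_y(B)=\sum_{x\in X\cap B}\ind_U(y+x),\qquad S_y(B)=\sum_{x\in X\cap B}w(y+x)g(M_x).
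\]

\step{Step 1. Resampling a fixed cube changes the sum}
There is an $r_0$ such that, for $B=K_{r_0}$, no variable $Z=t\cdot S(B)/\sqrt{|B|}$ with $|t|=1$ is a function of the restriction to $B^c$. Indeed, if it were, then with $Z'=t\cdot S(B^{[p]})/\sqrt{|B|}$,
\[
1=\E e^{\mathrm iZ}e^{-\mathrm iZ}\le\E|Z-Z'|+2\beta(B^{[p]},B^c)+|\E e^{-\mathrm iZ}| .
\]
By Lemma~\ref{lem.smooth}, the last term tends to $e^{-t^\top\Sigma t/2}<1$ as $r_0\to\infty$, uniformly in $t$. By (\ref{carpet}), taking $p$ and then $r_0$ large gives a contradiction. Fix such an $r_0$, and take $\varrho_0$ so large that $a_1\ge2\sqrt d\,r_0$.

Let primes refer to a copy of $X_M$ that agrees with $X_M$ outside $B$ and is conditionally independent of it inside $B$. List the vectors $g(M_x)$, $x\in X\cap B$, and $-g(M_x')$, $x\in X'\cap B$, as $g_1,\dots,g_L$. By the choice of $r_0$, $\Prob(t\cdot\sum g_j\ne0)>0$ for every $t\ne0$. We claim that
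\begin{equation}\label{resample}
\int\E|S_y(B)-S_y'(B)|\,\dd y\ge c|U| .
\end{equation}

Let $f\ge a_1$ describe the upper boundary of $W$ over $P'$. For $x_1\ge0$ and $x'\in P'$,
\[
w(x_1,x')=\chi\Bigl(\frac{x_1-f(x')}b\Bigr)^{\!\top},\qquad\chi(u)=\sum_{i\ge2}t_i(\ind_{\{u\le u_i\}}-\ind_{\{u\le u_1\}}).
\]
Integrating over $y\in[a_1/2,\infty)\times\frac12P'$ shows that the left side of (\ref{resample}) is at least $b\,|\frac12P'|\,\E\Psi(\chi)$, where
\[
\Psi(\chi)=\inf_{v_1,\dots,v_L\in\R}\int\Bigl|\sum_jg_j\cdot\chi(u-v_j)\Bigr|\,\dd u .
\]
The profiles $\chi$ lie in a compact subset of $L^1([0,1];\R^\ell)\setminus\{0\}$, and $\E\Psi$ is Lipschitz on $L^1$. So it is enough to show that $\E\Psi(\chi)>0$ for each $\chi\neq0$.

Let $t=\int u^i\chi(u)\,\dd u$ be the first non-zero moment of $\chi$. The set $\bigcup_j[v_j,v_j+1]$ has at most $L$ components, each of length at most $L$. For one of them, the sum of the corresponding numbers $t\cdot g_j$ has modulus at least $|t\cdot\sum g_j|/L$. Integrate over this component against $(u-v)^i$, where $v$ is its left end. Since the lower moments of $\chi$ vanish, we obtain $\Psi(\chi)\ge L^{-i-1}|t\cdot\sum g_j|$. This is positive with positive probability, which proves (\ref{resample}).

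\step{Step 2. A small variance would contradict (\ref{resample})}
Suppose that $b\to0$ and $\Var S(w)/|U|\to0$ along a sequence of windows and weights. All upper limits below are taken along this sequence. For fixed $r$ we have $\int_{K_r}|U\cap(U-x)|\,\dd x=O(b|U|)$. By the definition of $\gamma^{(2)}_{X,red}$ it follows that, for fixed $r<r'<r''$,
\begin{equation}\label{pairs}
\limsup\frac1{|U|}\int\E\,n_y(K_r)\,n_y(K_{r''}\setminus K_{r'})\,\dd y\le Cr^d\nu(K_{r'-r}^c).
\end{equation}

Fix $r_0<r_1<r_2$ and put $\psi_y=\ind\{n_y(K_{r_1})>0\}\operatorname{sgn}S_y(K_{r_2})$. Let $T$ be the integral over $y$ of $\psi_y$ evaluated at the process translated by $-y$. By stationarity,
\[
\Cov(T,S(w))=\int\E\,\psi_yS_y(\R^d)\,\dd y .
\]
We have $|\psi_y|\le1$ and $\int|\psi_y|\,\dd y\le|U|X(K_{r_1})$. Thus (\ref{berbee}), with couplings that do not depend on $y$, gives
\[
\Var T\le C(r_2)|U|\int_0^1R^dQ\,\dd u,\qquad\int\bigl|\E\,\psi_yS_y(K_{2^i}^c)\bigr|\,\dd y\le C(r_1)|U|\sum_{j>i}\Lambda_j(1)
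\]
for $2^i\ge2r_2$. The first bound implies $\Cov(T,S(w))=o(|U|)$. Split $\R^d$ into $K_{r_2}$, $K_{2^i}\setminus K_{r_2}$ and $K_{2^i}^c$. Use (\ref{pairs}) for the middle part and let $i\to\infty$. This yields
\begin{equation}\label{sign}
\limsup\frac1{|U|}\int\E\,\ind\{n_y(K_{r_1})>0\}\,|S_y(K_{r_2})|\,\dd y\le Cr_1^d\nu(K_{r_2-r_1}^c).
\end{equation}

The difference $S_y(B)-S_y'(B)=S_y(K_{r_2})-S_y'(K_{r_2})$ vanishes unless $n_y(B)+n_y'(B)>0$. By symmetry, its expected modulus is at most twice the mean of $|S_y(K_{r_2})|$ on this event. If in addition $n_y(K_{r_1})=0$, then $n_y'(B)\ge1$ and $|S_y(K_{r_2})|\le Cn_y'(K_{r_2}\setminus K_{r_1})$. So (\ref{resample}), (\ref{sign}) and (\ref{pairs}) give
\[
c\le Cr_1^d\nu(K_{r_2-r_1}^c)+Cr_0^d\nu(K_{r_1-r_0}^c).
\]
Letting $r_2\to\infty$ and then $r_1\to\infty$ gives a contradiction.\halmos

\section{Examples}\label{sec5}

\subsection{Independent marks and Cox processes}

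Suppose that the $C_i$ are disjoint, and that they and the complement of their union have positive $\pom$-probability. Then $\Sigma_0=\int gg^\top\dd\pom$ is invertible. If the marks are independent, or if $X_M$ is a Cox process on the product space, conditioning on the locations or on the random intensity gives
\[
\Var S(w)\ge\lambda\int w\Sigma_0w^\top\dd y .
\]
So Condition (V) holds, and under Condition (Q) the bound (\ref{bound}) is valid in every bounded Borel window. This covers geostatistically marked Poisson processes and the Cox processes on boundaries of Boolean models from \cite[Section 5]{HLS}.

\subsection{Cluster processes and the proof of Theorem~\ref{sharp}}

Take a Poisson process of parents $(x,u)\in\R^d\times(0,1)$ with intensity $u^{d/\gamma}\dd x\,\dd u$. Each parent produces a Poisson process of intensity $u^{-1/\alpha}$ on $x+K_{u^{-1/\gamma}}$. Independently for each cluster, all its points receive the mark $1$ with probability $1/3$, and the mark $0$ otherwise. Let $\ell=1$ and $C_1=\{1\}$. This is a Cox process, so Condition (V) holds.

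The expected number of parents whose cube meets both $K_r$ and $K_{2r}^c$ is at most $Cr^{-\gamma}$. Without these parents the two restrictions are independent, so we may take $\beta(r)\le Cr^{-\gamma}$. The values $u$ of the parents whose cube meets $[0,1)^d$ form a Poisson process of intensity at most $3^d$. Hence $\Prob(X([0,1)^d)>t)\le Ct^{-\alpha}$.

Let $W$ be a large cube of volume $n$, and let $\epsilon$ be the rate in (\ref{rates}). Let $\Pi$ be the intensity measure of the numbers $y>0$ obtained by counting the points of a cluster in $W$ and dividing by $\sqrt n$. A cluster has mean size $2^du^{-\vartheta}$, where $\vartheta=d/\gamma+1/\alpha$. Therefore
\begin{gather*}
\int y^2\min\{1,y\}\,\Pi(\dd y)\le C\int_0^1u^{d/\gamma-2\vartheta}\min\{1,u^{-\vartheta}/\sqrt n\}\,\dd u\le C\epsilon,\\
\int_{y\le1}y^3\,\Pi(\dd y)\ge\frac c{\sqrt n}\int_0^1\ind\{u^{-\vartheta}\le c\sqrt n\}\,u^{d/\gamma-3\vartheta}\,\dd u\ge c\epsilon .
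\end{gather*}
The second line uses only clusters whose cube lies in $W$.

The variable $\mathbf Y_W$ is centred and compound Poisson. Its L\'evy measure $\Pi'$ arises from $\Pi$ by sending $y$ to $2y/3$ with probability $1/3$ and to $-y/3$ with probability $2/3$. Thus
\[
\E e^{\mathrm it\mathbf Y_W}=e^{-\Sigma_Wt^2/2}\Bigl(1+\int\bigl(e^{\mathrm itx}-1-\mathrm itx+\tfrac12t^2x^2\bigr)\,\Pi'(\dd x)\Bigr)+O\bigl(\epsilon^2(1+|t|)^6\bigr).
\]
Consider $F(x)=xe^{-x^2/2}=(2\pi)^{-1/2}\int t\sin(tx)e^{-t^2/2}\,\dd t$, and put $s^2=1+\Sigma_W$. Taking imaginary parts and integrating gives
\[
-\E F(\mathbf Y_W)=\frac2{9s^3}\int y\bigl(e^{-y^2/(18s^2)}-e^{-4y^2/(18s^2)}\bigr)\,\Pi(\dd y)+O(\epsilon^2)\ge c\epsilon .
\]
The function $F$ has bounded variation and mean zero under every centred normal law. Hence $\Delta(W)\ge c|\E F(\mathbf Y_W)|\ge c\epsilon$.\halmos

\begin{thebibliography}{99}\small

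\bibitem{Ber} H. Berbee, \emph{Random Walks with Stationary Increments and Renewal Theory}, Math. Centre Tracts 112, Amsterdam, 1979.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley, New York, 1976.

\bibitem{Bol} E. Bolthausen, On the central limit theorem for stationary mixing random fields, \emph{Ann. Probab.} 10 (1982), 1047--1050.

\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence, \emph{Ann. Probab.} 32 (2004), 1985--2028.

\bibitem{CXY} T. Cong, A. Xia and J. E. Yukich, Quantitative CLTs for geometric statistics of dependent marked point processes, arXiv:2606.27898.

\bibitem{Ded} J. Dedecker, A central limit theorem for stationary random fields, \emph{Probab. Theory Related Fields} 110 (1998), 397--426.

\bibitem{DR} J. Dedecker and E. Rio, On mean central limit theorems for stationary sequences, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 693--726.

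\bibitem{DMR} P. Doukhan, P. Massart and E. Rio, The functional central limit theorem for strongly mixing processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 63--82.

\bibitem{GR} X. Guyon and S. Richardson, Vitesse de convergence du th\'eor\`eme de la limite centrale pour des champs faiblement d\'ependants, \emph{Z. Wahrsch. verw. Gebiete} 66 (1984), 297--314.

\bibitem{Hei} L. Heinrich, A method for the derivation of limit theorems for sums of $m$-dependent random variables, \emph{Z. Wahrsch. verw. Gebiete} 60 (1982), 501--515.

\bibitem{HLS} L. Heinrich, S. L\"uck and V. Schmidt, Non-parametric asymptotic statistics for the Palm mark distribution of $\beta$-mixing marked point processes, arXiv:1205.5044. See also arXiv:1410.0180.

\bibitem{Jir} M. Jirak, Berry--Esseen theorems under weak dependence, \emph{Ann. Probab.} 44 (2016), 2024--2063. See also his Optimal nonuniform Berry--Esseen bound with sharp weak dependence, arXiv:2612.00524.

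\bibitem{LA} T. Liu and M. Austern, Wasserstein-$p$ bounds in the central limit theorem under weak dependence, arXiv:2209.09377.

\bibitem{Osi} L. V. Osipov, Refinement of Lindeberg's theorem, \emph{Theory Probab. Appl.} 11 (1966), 299--302.

\bibitem{Rio95} E. Rio, About the Lindeberg method for strongly mixing sequences, \emph{ESAIM Probab. Statist.} 1 (1995/97), 35--61.

\bibitem{Rio96} E. Rio, Sur le th\'eor\`eme de Berry--Esseen pour les suites faiblement d\'ependantes, \emph{Probab. Theory Related Fields} 104 (1996), 255--282.

\bibitem{SY} M. Schulte and J. E. Yukich, Rates of multivariate normal approximation for statistics in geometric probability, arXiv:2103.00625.

\bibitem{Tak} H. Takahata, On the rates in the central limit theorem for weakly dependent random fields, \emph{Z. Wahrsch. verw. Gebiete} 64 (1983), 445--456.

\bibitem{Tik} A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, \emph{Theory Probab. Appl.} 25 (1980), 790--809.

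\end{thebibliography}
\end{document}
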